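\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,bm,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\bu{\bm{u}}
\newcommand\bv{\bm{v}}
\newcommand\bU{\bm{U}}
\newcommand\bb{\bm{b}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cT{\mathcal{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\curl}{curl}
\journal{}

\begin{document}
\begin{frontmatter}
\title{A Caffarelli--Kohn--Nirenberg type criterion for the Navier--Stokes equations involving only one directional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study suitable weak solutions of the 3D Navier--Stokes equations near a single point. Let $q>2$. We prove that if $r^{2q-5}\iint_{Q_r}|\partial_3\bu|^q$ stays bounded as $r\to0$, then the scaled energy and the scaled dissipation stay bounded. If this quantity is small, then the point is regular. Only cylinders centered at the point enter the hypothesis, and no Type I bound is assumed. For axisymmetric solutions, boundedness already implies regularity. The endpoint $q=2$ is not covered.
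\end{abstract}
\end{frontmatter}

\section{Introduction}
We are concerned with the local regularity of solutions to the 3D Navier--Stokes equations
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla\Pi=0,\\
&\nabla\cdot\bu=0,
\end{aligned}\right.
\end{equation}
where $\bu=(u^1,u^2,u^3)$ is the velocity and $\Pi$ is the pressure. Write $x=(x_h,x_3)$, $z=(x,t)$, let $D_r(x_h)\subset\R^2$ be the disc of radius $r$ about $x_h$, and put
\[
B_r(x)=D_r(x_h)\times(x_3-r,x_3+r),\qquad Q_r(z)=B_r(x)\times(t-r^2,t).
\]
The center is omitted when it is the origin. A distributional solution in $Q_1$ is a \emph{suitable weak solution} if $\bu\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $\Pi\in L^{3/2}$, and
\[
\int|\bu(t)|^2\phi\dd x+2\int_{-1}^t\!\int|\nabla\bu|^2\phi
\le\int_{-1}^t\!\int|\bu|^2(\partial_t+\Delta)\phi+(|\bu|^2+2\Pi)\,\bu\cdot\nabla\phi
\]
for a.e.\ $t$ and all smooth $\phi\ge0$ vanishing near the parabolic boundary. A point $z$ is \emph{regular} if $\bu$ is bounded in some $Q_r(z)$. The following quantities are invariant under the scaling of \eqref{NS}:
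\begin{gather*}
A(r)=\sup_{-r^2<t<0}\frac1r\int_{B_r}|\bu|^2,\qquad E(r)=\frac1r\iint_{Q_r}|\nabla\bu|^2,\\
G_q(r)=r^{2-\frac5q}\|\partial_3\bu\|_{L^q(Q_r)}.
\end{gather*}

L. Caffarelli, R. Kohn and L. Nirenberg \cite{CKN} proved that the origin is regular when $\limsup_{r\to0}E(r)$ is small (see also \cite{LS}). S. Gustafson, K. Kang and T.-P. Tsai \cite{GKT} extended this to other scaled norms, including
\begin{equation}\label{GKT}
\limsup_{r\to0}r^{2-\frac2p-\frac3q}\|\nabla\bu\|_{L^p_tL^q_x(Q_r)}\le\varepsilon,\qquad 2\le\frac2p+\frac3q\le3.
\end{equation}

Another line of work asks for one directional derivative only. I. Kukavica and M. Ziane \cite{KZ} showed that
\begin{equation}\label{KZ}
\partial_3\bu\in L^p((0,T);L^q(\R^3)),\qquad\frac2p+\frac3q=2,
\end{equation}
prevents blow-up for $\frac94\le q\le3$. The range was enlarged by C. Cao \cite{Cao} and others, and H. Chen, D. Fang and T. Zhang \cite{CFZ} reached $\frac32<q\le6$. A local version is given in \cite{KRZ}, and a version with a Lorentz norm in time in \cite{CLQ}. These hypotheses make the scaled norm of $\partial_3\bu$ small on all small cylinders in a neighborhood, whatever their centers.

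It is natural to ask whether the two improvements can be combined: does a condition on $\partial_3\bu$ alone, on cylinders centered at one point, decide the regularity of that point? The closest result that we know is due to G. Seregin \cite{Ser07}: the origin is regular if
\begin{equation}\label{Seregin}
\limsup_{r\to0}E(r)<M\qquad\text{and}\qquad\liminf_{r\to0}G_2(r)<\varepsilon(M).
\end{equation}
The first condition is a Type I bound on the whole gradient. An assumption of the same kind appears in the one-component criteria of \cite{KN}. To our knowledge, no scale-invariant criterion on $\partial_3\bu$ at a single point has been proved without such an assumption. We answer the question for every exponent greater than $2$.

\begin{theorem}\label{thm}
Let $q>2$ and $K\ge1$. There are positive constants $M$ and $\varepsilon$, depending only on $q$ and $K$, with the following property. If $(\bu,\Pi)$ is a suitable weak solution of \eqref{NS} in $Q_1$ and
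\begin{equation}\label{hyp}
\limsup_{r\to0}G_q(r)<K,
\end{equation}
then
\begin{equation}\label{typeI}
\limsup_{r\to0}\big(A(r)+E(r)\big)\le M.
\end{equation}
If in addition $\liminf_{r\to0}G_2(r)<\varepsilon$, then the origin is regular. In particular, there is $\varepsilon_0(q)>0$ such that the origin is regular whenever
\begin{equation}\label{small}
\limsup_{r\to0}\ r^{2q-5}\iint_{Q_r}|\partial_3\bu|^q\dd x\dd t<\varepsilon_0(q).
\end{equation}
If $(\bu,\Pi)$ is axisymmetric about the $x_3$-axis, then \eqref{hyp} alone implies that the origin is regular.
\end{theorem}

\begin{remark}
By H\"older's inequality, $\nabla\bu$ may be replaced by $\partial_3\bu$ in \eqref{GKT} whenever $p,q>2$. The theorem also applies when $|\partial_3\bu|\le c\,(|x|^2+|t|)^{-1}$, a bound which lies outside the classes \eqref{KZ}. This bound implies \eqref{typeI} for every $c$. It implies regularity if $c$ is small or the solution is axisymmetric.
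\end{remark}

\begin{remark}
We do not obtain \eqref{small} for $q=2$, the exponent of \cite{CKN}, and we leave this case open. The assumption $q>2$ produces the small factor $\delta$ in \eqref{delta}, which absorbs several logarithms and small powers. It is also used in Lemma \ref{lem:energy}.
\end{remark}

Condition \eqref{hyp} gives no scale-invariant control around other points, so singular points might accumulate at the origin, and there is no integrable coefficient for a Gronwall argument. We proceed in three steps.

Step 1. Choice of a plane.

At each scale we select a horizontal plane near which $\partial_3\bu$ is not concentrated. If $|\bu|\le W$ on a slab of thickness $W^{-1}$ around this plane, the vertical average of $\bu$ solves a two-dimensional system with a small force. Vertical averaging is borrowed from the theory of thin domains \cite{RS}.

Step 2. Estimates of $\omega^3$ and $u^3$.

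Here we use the main idea of \cite{CFZ}, which builds on \cite{CZ,HLLZ,KZ}. The horizontal velocity is recovered from $\omega^3=\partial_1u^2-\partial_2u^1$ and $\partial_3\bu$. The component $u^3$ is estimated in a Lebesgue norm, without derivatives, using the fact that $\partial_3\Pi$ is bilinear in $\bu$ and $\partial_3\bu$. On the slab these estimates improve the bound $W$ to $W/4$, as long as $W$ is well above the bound inherited from the previous plane.

Step 3. Iteration over scales.

A bound $V$ at scale $R$ thus passes to the scale $R/L$ with the loss of a factor $L^{1/2}$ only. The Reynolds number $RV$ therefore decreases until it reaches a constant depending on $q$ and $K$.

Section 2 contains the notation and a local energy bound. The estimates on a slab are proved in Section 3, and the passage from one scale to the next in Section 4. Theorem \ref{thm} is proved in Section 5.

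\section{Notation and preliminaries}
In Sections 2--4 we fix $2<q\le\frac52$ and set
\[
\gamma=1-\frac2q\in\Big(0,\frac15\Big],\qquad\kappa=\frac\gamma{100},\qquad m=\frac{20}\kappa .
\]
Constants in $\lesssim$ depend only on $q$. We write $f^h=(f^1,f^2)$, $\nabla_h=(\partial_1,\partial_2)$, $\nabla_h^\perp=(-\partial_2,\partial_1)$ and $\curl\bm f=\partial_1f^2-\partial_2f^1$. For functions on $\R^2\times I$ we use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|F\|_{L^4_{t,x}}^2\lesssim\|F\|_{L^\infty_tL^2_x}\|\nabla_hF\|_{L^2_{t,x}}.
\end{equation}

We quote three known results. Part (i) is from \cite{CKN,LS}. Part (ii) is Serrin's theorem \cite{Serrin}; for estimates independent of the pressure see \cite[Lemma A.2]{CSTY}. Part (iii) is \cite[Theorem 1]{Vas}, rescaled to our cylinders.

\begin{lemma}\label{lem:known}
Let $(\bu,\Pi)$ be a suitable weak solution in $Q_1$.
\begin{enumerate}
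\item[(i)] The points of $B_1\times(-1,0]$ near which $\bu$ is unbounded form a set of one-dimensional Hausdorff measure zero. Hence, for a.e.\ $y$, $\bu$ is bounded near every compact subset of $D_1\times\{y\}\times(-1,0]$.
\item[(ii)] If $|\bu|\le r^{-1}$ in $Q_r(z)\subset Q_1$, then all spatial derivatives of $\bu$ are bounded in $Q_{r/2}(z)$, and $|\nabla\bu|\le Cr^{-2}$ there, with $C$ absolute.
\item[(iii)] For each $p>1$ there is $c_p>0$ such that $|\bu|\le4$ in $Q_{1/4}$ whenever $A(1)+E(1)+\|\Pi\|_{L^p_tL^1_x(Q_1)}^2\le c_p$.
\end{enumerate}
\end{lemma}

For a matrix field $F$ on $\R^3$ let $P[F]=(-\Delta)^{-1}\partial_i\partial_jF^{ij}$. This operator is bounded on $L^p$ for $1<p<\infty$. Its kernel is $O(|x|^{-3})$, and the gradient of its kernel is $O(|x|^{-4})$. Let $\bU$ be the extension of $\bu$ by zero outside $B_1$. Then
\[
\Pi=P[\bU\otimes\bU]+h\quad\text{in }Q_1,
\]
where $h\in L^{3/2}(Q_1)$ is harmonic in $x$. Thus $H(t)=\|\nabla h(t)\|_{L^\infty(B_{1/2})}$ belongs to $L^{3/2}(-1,0)$. Define
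\[
\cT_{x_0,r}(t)=\int_{\R^3\setminus B_r(x_0)}\frac{|\bU|^2}{|x-x_0|^4}\dd x+H(t)
\]
and, for $Q_{2r}(z_0)\subset Q_{1/2}$,
\begin{align*}
N(z_0,r)={}&r^{1-\frac5q}\|\bu\|_{L^q(Q_{2r}(z_0))}+r^{2-\frac5q}\|\partial_3\bu\|_{L^q(Q_{2r}(z_0))}\\
&+\Big(r^{3-\frac4q}\|\cT_{x_0,2r}\|_{L^{q/2}(t_0-4r^2,t_0)}\Big)^{1/2}.
\end{align*}
Whenever we rescale $\bu$ to $r\bu(rx,r^2t)$, we rescale $\bU$ and $h$ accordingly and replace $H$ by $r^3H(r^2t)$. Then $N$ is scale invariant.

\begin{lemma}\label{lem:energy}
With $N=N(z_0,r)$ we have
\[
\sup_{t_0-r^2<t<t_0}\frac1r\int_{B_r(x_0)}|\bu|^2+\frac1r\iint_{Q_r(z_0)}|\nabla\bu|^2\lesssim N^2+N^{\frac{2q}{q-2}}.
\]
Moreover, there is $\varepsilon_1(q)>0$ such that $N\le\varepsilon_1$ implies $|\bu|\le4/r$ in $Q_{r/4}(z_0)$.
\end{lemma}
\begin{proof}
We may take $r=1$ and $z_0=0$. Put
\[
\cE(s)=\|\bu\|^2_{L^\infty_tL^2_x(Q_s)}+\|\nabla\bu\|^2_{L^2(Q_s)},
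\]
and let $1\le s<s'\le\frac32$, $d=s'-s$. Let $c(t)$ be the value at $x=0$ of $P[\bU\otimes\bU\,1_{\R^3\setminus B_2}]+h$. The kernel bounds give
\[
\big|\Pi-c-P[\bu\otimes\bu\,1_{B_{s'}}]\big|\lesssim d^{-3}\int_{B_2}|\bu|^2+\cT_{0,2}\quad\text{in }B_{s+d/2}.
\]
We use the local energy inequality, with $\Pi-c$ in place of $\Pi$ and a cut-off between $Q_s$ and $Q_{s+d/2}$. Since $P$ is bounded on $L^{3/2}$,
\[
\cE(s)\lesssim d^{-2}N^2+d^{-1}\iint_{Q_{s'}}|\bu|^3+d^{-4}N^2\cE(s')^{1/2}.
\]
By Ladyzhenskaya's inequality on discs and the Sobolev inequality in $x_3$, with all norms taken over $B_{s'}$,
\[
\int|\bu|^3\le\|\bu\|_{L^\infty_{x_3}L^2_{x_h}}\|\bu\|^2_{L^2_{x_3}L^4_{x_h}}\lesssim\big(\|\bu\|_2+\|\partial_3\bu\|_2\big)\|\bu\|_2\|\bu\|_{H^1}.
\]
Apply H\"older's inequality in time with exponents $q,\frac{2q}{q-2},2$, and interpolate the middle factor between $L^q_t$ and $L^\infty_t$. This gives
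\[
\iint_{Q_{s'}}|\bu|^3\lesssim N^{\frac q2}\cE(s')^{\frac{6-q}4}.
\]
As $\frac{6-q}4<1$, Young's inequality yields
\[
\cE(s)\le\tfrac12\cE(s')+Cd^{-C}\big(N^2+N^{\frac{2q}{q-2}}\big).
\]
The first assertion follows from the standard iteration lemma \cite[Ch.~V, Lemma 3.1]{Gia}. Since $P$ is bounded on $L^{q/2}$, we also have $\|\Pi-c\|_{L^1(B_1)}\lesssim\|\bu\|^2_{L^q(B_2)}+\cT_{0,2}$. The second assertion now follows from Lemma \ref{lem:known}(iii) with $p=q/2$.
\end{proof}

The next definition records the information that we carry from scale to scale.

\begin{definition}\label{def}
Let $0<R\le\frac12$ and $V>0$. We say that $\cP(R,V)$ holds if the following two conditions are satisfied.
\begin{enumerate}
\item[(P1)] There is a probability density $\varphi\in C_c^\infty(-R,R)$ such that $\bb(x_h,t)=\int\bu\,\varphi(x_3)\dd x_3$ satisfies, for a.e.\ $t\in(-R^2,0)$,
\[
\|\bb(t)\|_{L^\infty(D_R)}\le V,\qquad\|\curl\bb(t)\|_{L^2(D_R)}\le V.
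\]
\item[(P2)] The function $T_{R,V}(t)=\int_{\R^3\setminus B_R}(|\bU|-V)_+^2|x|^{-4}\dd x+H(t)$ satisfies
\[
\|T_{R,V}\|_{L^{q/2}(-R^2,0)}\le(RV)^{1/2}R^{\frac4q-3}.
\]
\end{enumerate}
\end{definition}

This property is scale invariant, and it remains true when $V$ is increased. Suppose that it holds, and let $\Gamma(x_h,t)=\int_{-R}^R|\partial_3\bu|\dd x_3$. Then
\begin{equation}\label{Gamma}
|\bu-\bb|\le\Gamma\ \text{ in }Q_R,\qquad\|\Gamma\|_{L^q(D_R\times(-R^2,0))}\lesssim G_q(R)R^{\frac4q-1}.
\end{equation}
In particular $(|\bu|-V)_+\le\Gamma$ in $Q_R$. Hence, for $x_0\in B_{R/2}$, $0<a\le R$ and $-R^2<t<0$,
\begin{equation}\label{tail}
\cT_{x_0,a}(t)\lesssim\frac{V^2}a+\frac R{a^4}\|\Gamma(t)\|^2_{L^2(D_R)}+T_{R,V}(t).
\end{equation}

\section{A priori estimates on a thin slab}
Throughout Sections 3 and 4 we assume that $\cP(R,V)$ holds, that $G_q(R)\le K$, and that $\Lambda=RV$ is sufficiently large in terms of $q$ and $K$. We put $L=\Lambda^\kappa$ and rescale so that $R=L$. Then $V=\Lambda^{1-\kappa}$, and
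\[
\max\{K,10\}\le L,\qquad V^\kappa\le L\le V^{2\kappa}.
\]
From \eqref{Gamma} and $G_q(L)\le K$ we get
\begin{equation}\label{L2}
\|\partial_3\bu\|_{L^q(Q_L)}+\|\Gamma\|_{L^q(D_L\times(-L^2,0))}\lesssim L^2.
\end{equation}
Set $\Theta(t)=L\|\Gamma(t)\|^2_{L^2(D_L)}+T_{L,V}(t)$. By \eqref{L2} and (P2),
\begin{equation}\label{Theta}
\|\Theta\|_{L^{q/2}(-L^2,0)}\lesssim L^6+V^{1/2}\lesssim V^{1/2},
\end{equation}
and \eqref{tail} gives
\begin{equation}\label{tail2}
\cT_{x_0,a}\lesssim a^{-1}V^2+a^{-4}\Theta\qquad(x_0\in B_5,\ 0<a\le1).
\end{equation}

\subsection{The plane and the averaged equations}
Apply the Hardy--Littlewood maximal inequality to the function $x_3\mapsto\iint_{D_L\times(-L^2,0)}|\partial_3\bu|^q$ on $(-L,L)$. Together with Lemma \ref{lem:known}(i), it provides $y\in(-\frac12,\frac12)$ with two properties. First, $\bu$ is bounded near $Z_3$, where
\[
Z_s=\overline{D_s}\times\{y\}\times[-s^2,0].
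\]
Second, for all $0<\rho\le2$,
\begin{equation}\label{plane}
\|\partial_3\bu\|_{L^q(Q_L\cap\{|x_3-y|<\rho\})}\lesssim\rho^{1/q}L^2,\qquad\|g_\rho\|_{L^q(D_L\times(-L^2,0))}\lesssim L^2,
\end{equation}
where $g_\rho(x_h,t)=\frac1{2\rho}\int_{y-\rho}^{y+\rho}|\partial_3\bu|\dd x_3$.

For $z\in Z_3$ define the regularity radius
\[
\varrho(z)=\max\{r\in(0,1]:\ |\bu|\le r^{-1}\text{ a.e.\ in }Q_r(z)\}.
\]
By the choice of $y$ we have $\inf_{Z_3}\varrho>0$. No quantitative lower bound for this infimum will be needed.

Fix a probability density $\varphi_0\in C_c^\infty(-\frac14,\frac14)$. Given $W\ge V$, put $\lambda=W^{-1}$ and
\[
\langle F\rangle=\int F\,\varphi_0\Big(\frac{x_3-y}\lambda\Big)\frac{\dd x_3}\lambda,\qquad\bv=\langle\bu\rangle,\qquad\bar\omega^3=\langle\omega^3\rangle=\curl\bv.
\]

\begin{lemma}\label{lem:slab}
Let $W\ge V$, $W^{-\kappa}\le a\le1$ and $z_0=(x_0,t_0)\in Z_3$. Write $D'_s=D_s(x_{0,h})$ and $\tau=a/W$. Assume that
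\begin{equation}\label{ass}
D'_a\times\{y\}\times(t_0-a^2,t_0]\subset Z_3,\qquad\varrho\ge W^{-1}\ \text{ on this set}.
\end{equation}
Then, for $t_0-\frac\tau2<t<t_0$,
\[
\|\bar\omega^3(t)\|_{L^2(D'_{a/4})}+\|v^3(t)\|_{L^m(D'_{a/4})}\lesssim V+W^{1-\frac\gamma4}.
\]
\end{lemma}

The rest of this section proves the lemma. Let $I=(t_0-\tau,t_0)$, and note that $\tau\le a^2$. By \eqref{ass} and Lemma \ref{lem:known}(ii),
\begin{equation}\label{bounded}
|\bu|\le W,\quad|\nabla\bu|\lesssim W^2\qquad\text{in }D'_a\times\{|x_3-y|<\lambda/2\}\times I.
\end{equation}
In this set $\bu$ is smooth in $x$, and $\Pi$ is smooth in $x$ and $L^{3/2}$ in $t$. This justifies the computations below.

Let $\|\cdot\|_{2,2}$ denote the norm of $L^2(D'_a\times I)$. The set $D'_a\times I$ has measure $\lesssim W^{-1}$. So \eqref{L2}, \eqref{plane} and H\"older's inequality give, for $0<\rho\le2$,
\begin{equation}\label{delta}
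\|\Gamma\|_{2,2}+\|g_\rho\|_{2,2}\lesssim\delta:=L^2W^{-\gamma/2}\le W^{4\kappa-\gamma/2}.
\end{equation}
In particular $\delta$ is as small as we wish when $\Lambda$ is large.

Averaging \eqref{NS}, we find in $D'_a\times I$
\begin{equation}\label{avg}
\partial_t\bv+v^h\cdot\nabla_h\bv-\Delta_h\bv+\langle\nabla\Pi\rangle=\bm f,\qquad\nabla_h\cdot v^h=-\langle\partial_3u^3\rangle,
\end{equation}
where
\[
\bm f=\langle\partial_3^2\bu\rangle-\langle u^3\partial_3\bu\rangle-\langle(u^h-v^h)\cdot\nabla_h\bu\rangle.
\]
For $\lambda\le\rho\le2$ we have
\begin{equation}\label{osc}
|\bu-\bv|\le2\rho g_\rho\qquad\text{when }|x_3-y|<\rho.
\end{equation}
Integrate by parts once in the first term of $\bm f$, and use \eqref{bounded} and \eqref{osc} in the other two. Together with \eqref{Gamma}, this gives
\begin{equation}\label{force}
|\bm f|\lesssim Wg_\lambda,\qquad|\nabla_h\cdot v^h|\lesssim g_\lambda,\qquad|\bv|\le W,\qquad|\bv-\bb|\le\Gamma.
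\end{equation}

Choose a smooth function $0\le\zeta\le1$, supported in $D'_{a/2}\times(t_0-\tau,t_0]$ and equal to $1$ on $D'_{a/4}\times(t_0-\frac\tau2,t_0]$, such that
\begin{equation}\label{zeta}
|\partial_t\zeta|+W|\nabla_h\zeta|+|\nabla_h\zeta|^2+|\nabla_h^2\zeta|\lesssim\tau^{-1}.
\end{equation}

\subsection{Estimate of $\omega^3$}
The curl of \eqref{avg} is
\[
\partial_t\bar\omega^3+\nabla_h\cdot(v^h\bar\omega^3)-\Delta_h\bar\omega^3=\curl\bm f.
\]
Put $\Omega=\zeta^2\bar\omega^3$ and test this equation with $\zeta^4\bar\omega^3$. We obtain
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int\Omega^2+\int|\nabla_h\Omega|^2
={}&\int(\bar\omega^3)^2\Big(|\nabla_h\zeta^2|^2+\tfrac12(\partial_t+v^h\cdot\nabla_h)\zeta^4\Big)\\
&-\frac12\int\Omega^2\,\nabla_h\cdot v^h-\int f^h\cdot\nabla_h^\perp(\zeta^2\Omega)\\
=:{}&I_1+I_2+I_3.
\end{align*}
Let $X=\sup_{t\in I}\|\Omega\|_2^2+\|\nabla_h\Omega\|_{2,2}^2$. By \eqref{zeta}, $|I_1|\lesssim\tau^{-1}\int\Omega\,\bar\omega^3$. We write $\bar\omega^3=\curl\bb+\curl(\bv-\bb)$ and integrate by parts in the second term. Then (P1), \eqref{delta} and \eqref{force} give
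\[
\int_I|I_1|\dd t\lesssim\tau^{-1}\big(\tau V+\|\Gamma\|_{2,2}\big)X^{1/2}\lesssim\big(V+a^{-1}W\delta\big)X^{1/2}.
\]
By \eqref{lady},
\[
\int_I|I_2|\dd t\lesssim\|g_\lambda\|_{2,2}\|\Omega\|^2_{L^4_{t,x}}\lesssim\delta X.
\]
Finally, \eqref{zeta} implies $\|\nabla_h(\zeta^2\Omega)\|_{2,2}\lesssim X^{1/2}$, so that $\int_I|I_3|\dd t\lesssim W\delta X^{1/2}$. We add these bounds and absorb the term $\delta X$. The result is
\begin{equation}\label{X}
X^{1/2}\lesssim V+a^{-1}W\delta\lesssim V+W^{1-\frac\gamma4}.
\end{equation}

\subsection{Estimate of $\partial_3\Pi$}
We claim that $|\langle\partial_3\Pi\rangle|\le F_1+F_2$ in $D'_{a/2}\times I$, with
\begin{equation}\label{F}
\|F_1\|_{L^2_{t,x}}\lesssim W\delta\log W,\qquad\|F_2\|_{L^1_tL^\infty_x}\lesssim V+a^{-4}V^{1/2}+W\delta^2.
\end{equation}
Take $\psi\in C_c^\infty(B_a(x_0))$ with $0\le\psi\le1$, $\psi=1$ on $B_{3a/4}(x_0)$ and $|\nabla\psi|\lesssim a^{-1}$. With $S=\psi\,\partial_3(\bu\otimes\bu)$ we have
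\[
\partial_3\Pi=P[S]+\Big(P[\partial_3\psi\,\bu\otimes\bu]+\partial_3P[(1-\psi)\bU\otimes\bU]+\partial_3h\Big).
\]
In $B_{a/2}(x_0)$ the bracket is bounded by $C\cT_{x_0,3a/4}$. By \eqref{Theta} and \eqref{tail2}, its integral over $I$ is $\lesssim V^2/W+a^{-4}V^{1/2}$. We include it in $F_2$.

Next we split $S$ according to the distance from the plane. Let $S_*$ be its restriction to $|x_3-y|<\lambda/2$. For $\rho=2^j\lambda<2a$, $j\ge0$, let $S_\rho$ be its restriction to $\rho/2\le|x_3-y|<\rho$.

By \eqref{plane}, \eqref{bounded} and H\"older's inequality, $\|S_*\|_{L^2(\R^3\times I)}\lesssim W\lambda^{1/2}\delta$. Since $P$ is bounded on $L^2$,
\[
\|\langle P[S_*]\rangle\|_{2,2}\lesssim\lambda^{-1/2}\|S_*\|_{L^2(\R^3\times I)}\lesssim W\delta.
\]
The support of $S_\rho$ is at vertical distance at least $\rho/4$ from the layer over which we average. On this support $|\bu|\le W+2\rho g_\rho$, by \eqref{osc}. Therefore
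\[
|\langle P[S_\rho]\rangle|\lesssim k_\rho*\big[(Wg_\rho+\rho g_\rho^2)1_{D'_a}\big],\qquad k_\rho(x_h)=\frac\rho{(\rho+|x_h|)^3},
\]
where the convolution is in $x_h$. We have $\|k_\rho\|_1\lesssim1$ and $\|k_\rho\|_\infty=\rho^{-2}$. By \eqref{delta}, the first part is $\lesssim W\delta$ in $L^2_{t,x}$, and the second is $\lesssim\rho^{-1}\delta^2$ in $L^1_tL^\infty_x$. There are $O(\log W)$ values of $\rho$, and $\sum\rho^{-1}\le2W$. This proves \eqref{F}.

\subsection{Estimate of $u^3$}
Let $\theta=(|v^3|-V)_+$ and $\eta=\zeta^2\theta$. Since $|\bb|\le V$, \eqref{force} gives $\theta\le\Gamma$. Put
\[
Y=\sup_{t\in I}\|\eta\|_m^m+\|\nabla_h\eta^{m/2}\|_{2,2}^2.
\]
Testing the third component of \eqref{avg} with $\operatorname{sgn}(v^3)\theta^{m-1}\zeta^{2m}$, we get
\begin{align*}
&\frac1m\frac{\mathrm d}{\mathrm dt}\int\eta^m+(m-1)\int\zeta^{2m}\theta^{m-2}|\nabla_h\theta|^2\\
&\quad\le\frac1m\int\theta^m(\partial_t+\Delta_h+v^h\cdot\nabla_h)\zeta^{2m}+\frac1m\int\eta^m\,\nabla_h\cdot v^h\\
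&\qquad+\int(|\bm f|+F_1+F_2)\eta^{m-1}.
\end{align*}
By \eqref{zeta}, every term in which a derivative falls on $\zeta$, here or in $|\nabla_h\eta^{m/2}|^2$, is bounded by
\[
C\tau^{-1}\zeta^{2m-2}\theta^m=C\tau^{-1}\theta\,\eta^{m-1}\le C\tau^{-1}\Gamma\eta^{m-1}.
\]
By \eqref{lady}, $\|\eta^m\|_{2,2}\lesssim Y$. H\"older's inequality then gives
\[
\|\eta^{m-1}\|_{2,2}+\sup_{t\in I}\|\eta^{m-1}\|_1\lesssim Y^{1-\frac1m}.
\]
Consequently,
\[
Y\lesssim\delta Y+\big(\tau^{-1}\delta+W\delta+\|F_1\|_{L^2_{t,x}}+\|F_2\|_{L^1_tL^\infty_x}\big)Y^{1-\frac1m}.
\]
We absorb $\delta Y$ and use \eqref{delta} and \eqref{F} to obtain
\begin{equation}\label{Y}
Y^{1/m}\lesssim V+W\delta(a^{-1}+\log W)+a^{-4}V^{1/2}\lesssim V+W^{1-\frac\gamma4}.
\end{equation}
Lemma \ref{lem:slab} follows from \eqref{X} and \eqref{Y}.\qed

\section{From one scale to the next}
We keep the setting of Section 3 and put $W_*=L^{1/4}V$.

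\subsection{Estimate of the regularity radius}
\begin{lemma}\label{lem:improve}
Under the assumptions of Lemma \ref{lem:slab}, if $W\ge W_*$, then $\varrho(z_0)\ge4/W$.
\end{lemma}
\begin{proof}
Let $r=16\lambda$ and $J=(t_0-4r^2,t_0)$. For large $\Lambda$ we have $2r\le a/8$ and $4r^2\le\tau/2$. We shall show that $N(z_0,r)\le\varepsilon_1$.

Since $W\ge V^{1+\kappa/4}$, we have $V\le W^{1-\kappa/5}$. The two-dimensional div--curl estimate and the Sobolev inequality give
\[
\|v^h\|_{L^m(D'_{a/8})}\lesssim\|\bar\omega^3\|_{L^2(D'_{a/4})}+\|\nabla_h\cdot v^h\|_{L^2(D'_{a/4})}+a^{-1}\|v^h\|_{L^2(D'_{a/4})}.
\]
By Lemma \ref{lem:slab} and \eqref{force}, for $t\in J$,
\[
\|\bv(t)\|_{L^m(D'_{a/8})}\lesssim W^{1-\frac\kappa5}+\|g_\lambda(t)\|_{L^2(D'_a)}+a^{-1}\|\Gamma(t)\|_{L^2(D'_a)}.
\]
As $|J|^{1/q}\lesssim W^{\gamma-1}$, the bounds \eqref{L2} and \eqref{plane} imply
\[
\|\bv\|_{L^q(J;L^m(D'_{a/8}))}\lesssim W^{\gamma-\frac\kappa5}+a^{-1}L^2\lesssim W^{\gamma-\frac\kappa5}.
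\]
Now let $\lambda\le\rho\le a/8$. Then $\rho^{-2/m}\le W^{\kappa/10}$, so \eqref{osc} and \eqref{plane} yield
\begin{equation}\label{balls}
\|\bu\|_{L^q(B_\rho(x_0)\times J)}\lesssim\rho^{\frac3q-\frac2m}W^{\gamma-\frac\kappa5}+\rho^{1+\frac1q}L^2\lesssim\rho^{\frac3q}W^{\gamma-\frac\kappa{10}}.
\end{equation}

By \eqref{balls} with $\rho=2r$, the first term of $N(z_0,r)$ is $\lesssim W^{-\kappa/10}$. By \eqref{plane}, the second is $\lesssim W^{-2\gamma}L^2\le W^{-\kappa/10}$. For the third, we sum over $\rho=2^{-j}a/8\ge2r$ and use H\"older's inequality:
\[
\cT_{x_0,2r}\lesssim\sum_\rho\rho^{3\gamma-4}\|\bu\|^2_{L^q(B_\rho(x_0))}+\cT_{x_0,a/8}.
\]
Note that $3\gamma+\frac6q=3$ and $3-\frac4q=1+2\gamma$. From \eqref{balls}, \eqref{Theta} and \eqref{tail2} we get
\[
r^{3-\frac4q}\|\cT_{x_0,2r}\|_{L^{q/2}(J)}\lesssim W^{-\frac\kappa5}\sum_\rho\frac\lambda\rho+\frac{\lambda^3V^2}a+\frac{\lambda V^{1/2}}{a^4}\lesssim W^{-\frac\kappa5}.
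\]
Thus $N(z_0,r)\lesssim W^{-\kappa/10}$, and $N(z_0,r)\le\varepsilon_1$ for large $\Lambda$. Lemma \ref{lem:energy} gives $|\bu|\le W/4$ in $Q_{4\lambda}(z_0)$, as required.
\end{proof}

\begin{lemma}\label{lem:radius}
We have $\varrho\ge W_*^{-1}$ on $Z_2$.
\end{lemma}
\begin{proof}
Let $W_0=\max\{W_*,\sup_{Z_3}\varrho^{-1}\}$, which is finite. Put $W_j=4^{-j}W_0$, and let $n$ be the last index with $W_n\ge W_*$. Define $s_0=3$ and $s_{j+1}=s_j-W_j^{-\kappa}$ for $j\le n$. For large $\Lambda$,
\[
\sum_{j\le n}W_j^{-\kappa}\le\frac{W_*^{-\kappa}}{1-4^{-\kappa}}\le1,
\]
regardless of the size of $W_0$. Hence $s_{n+1}\ge2$.

Suppose that $\varrho\ge W_j^{-1}$ on $Z_{s_j}$ for some $j\le n$; this is true for $j=0$. Then \eqref{ass} holds at every $z_0\in Z_{s_{j+1}}$ with $W=W_j$ and $a=W_j^{-\kappa}$. Lemma \ref{lem:improve} gives $\varrho\ge W_{j+1}^{-1}$ on $Z_{s_{j+1}}$. By induction, $\varrho\ge W_{n+1}^{-1}>W_*^{-1}$ on $Z_2$.
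\end{proof}

\subsection{The inductive step}
\begin{proposition}\label{prop}
For each $K\ge1$ there is $\Lambda_*=\Lambda_*(q,K)>1$ with the following property. If $\cP(R,V)$ holds, $G_q(R)\le K$ and $\Lambda=RV\ge\Lambda_*$, then $\cP(\Lambda^{-\kappa}R,\Lambda^{\kappa/2}V)$ holds.
\end{proposition}
\begin{proof}
In the normalization $R=L$ we must prove $\cP(1,L^{1/2}V)$. By Lemma \ref{lem:radius}, assumption \eqref{ass} holds at every $z_0\in Z_1$ with $W=W_*$ and $a=1$. The corresponding average $\bv$ does not depend on $z_0$, and its density is supported in $(-1,1)$. Cover $D_1$ by a fixed number of discs of radius $\frac14$. Then \eqref{force} and Lemma \ref{lem:slab} give
\[
\|\bv(t)\|_{L^\infty(D_1)}+\|\curl\bv(t)\|_{L^2(D_1)}\lesssim L^{1/4}V,\qquad-1<t<0.
\]
For large $L$ this implies (P1), with $\bv$ in the role of $\bb$.

Since $(|\bu|-V)_+\le\Gamma$ in $Q_L$, we have $T_{1,L^{1/2}V}\lesssim\Theta$. By \eqref{Theta}, the norm of this function in $L^{q/2}(-1,0)$ is at most $CV^{1/2}\le(L^{1/2}V)^{1/2}$ for large $L$. This is (P2).
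\end{proof}

\section{Proof of Theorem \ref{thm}}
Let $q_1=\min\{1+\frac q2,\frac52\}$, so that $2<q_1<q$. H\"older's inequality gives $G_{q_1}\le CG_q$ and $G_{q_1}\le G_2^\sigma G_q^{1-\sigma}$ for some $\sigma\in(0,1)$. After replacing $q$ by $q_1$ and adjusting $K$ and $\varepsilon$, we may therefore assume that $2<q\le\frac52$ and that the smallness hypothesis is $\liminf_{r\to0}G_q(r)<\varepsilon$.

$\bullet$ The iteration.

Choose $R_0\le\frac12$ such that $G_q(r)\le K$ for all $r\le R_0$. By Lemma \ref{lem:known}(i) and (ii), there is $y\in(-R_0,R_0)$ such that $\bu$ and $\nabla\bu$ are bounded near $\overline{D_{R_0}}\times\{y\}\times[-R_0^2,0]$. With $\varphi$ concentrated near $y$, (P1) holds at the scale $R_0$ for all large $V$. So does (P2), because
\[
T_{R_0,V}\le R_0^{-4}\|\bU\|_2^2+H\in L^{q/2}(-1,0).
\]
Thus $\cP(R_0,\Lambda_0/R_0)$ holds for some $\Lambda_0\ge\Lambda_*$. Define
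\[
R_{n+1}=\Lambda_n^{-\kappa}R_n,\qquad\Lambda_{n+1}=\max\{\Lambda_*,\Lambda_n^{1-\kappa/2}\}.
\]
By Proposition \ref{prop} and the monotonicity in $V$, $\cP(R_n,\Lambda_n/R_n)$ holds for all $n$. There is $n_0$ such that $\Lambda_n=\Lambda_*$ for all $n\ge n_0$. For these $n$ we have $R_{n+1}=R_n/L_*$, where $L_*=\Lambda_*^\kappa$.

Let $n\ge n_0$ and $0<\mu\le\frac12$. Rescale so that $R_n=1$ and $V=\Lambda_*$, and write $G=G_q(R_n)$. By \eqref{Gamma}, the first two terms of $N(0,\mu)$ are $\lesssim\mu\Lambda_*+\mu^{-1}G$. By \eqref{tail} and (P2), the square of the third is
\[
\lesssim\mu^2\Lambda_*^2+\mu^{3-\frac4q}\big(\mu^{-4}G^2+\Lambda_*^{1/2}\big).
\]
In the original variables, this proves
\begin{equation}\label{final}
N(0,\mu R_n)\lesssim\mu^{1/2}\Lambda_*+\mu^{-2}G_q(R_n).
\end{equation}

$\bullet$ The bound \eqref{typeI}.

Every small $r$ has the form $\mu R_n$ with $n\ge n_0$ and $\frac1{2L_*}\le\mu\le\frac12$. Hence $N(0,r)\le C(q,K)$ by \eqref{final}, and Lemma \ref{lem:energy} gives \eqref{typeI}.

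$\bullet$ Regularity under the smallness hypothesis.

Choose $\mu=\mu(q,K)$ so that the first term on the right of \eqref{final}, including its constant, is at most $\varepsilon_1/2$. There are arbitrarily small $r$ with $G_q(r)<\varepsilon$. Pick one of them, and $n>n_0$ with $R_n\le r<R_{n-1}$. Then
\[
G_q(R_n)\le L_*G_q(r)<L_*\varepsilon.
\]
If $\varepsilon=\varepsilon(q,K)$ is small enough, \eqref{final} yields $N(0,\mu R_n)\le\varepsilon_1$. By Lemma \ref{lem:energy}, the origin is regular. The criterion \eqref{small} is the case $K=1$, since $G_2\le CG_q$.

$\bullet$ The axisymmetric case.

G. Seregin \cite{Ser20} proved that if the origin is a singular point of an axisymmetric suitable weak solution, then $\limsup_{r\to0}E(r)=\infty$. This is excluded by \eqref{typeI}, and the proof is complete.\qed

\begin{thebibliography}{99}
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982) 771--831.
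\bibitem{Cao} C. Cao, Sufficient conditions for the regularity to the 3D Navier--Stokes equations, Discrete Contin. Dyn. Syst. 26 (2010) 1141--1151.
\bibitem{CZ} J.-Y. Chemin, P. Zhang, On the critical one component regularity for 3-D Navier--Stokes system, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016) 131--167.
\bibitem{CSTY} C.-C. Chen, R. M. Strain, T.-P. Tsai, H.-T. Yau, Lower bounds on the blow-up rate of the axisymmetric Navier--Stokes equations II, Comm. Partial Differential Equations 34 (2009) 203--232.
\bibitem{CFZ} H. Chen, D. Fang, T. Zhang, Critical regularity criteria for Navier--Stokes equations in terms of one directional derivative of the velocity, arXiv:2007.10888.
\bibitem{CLQ} H. Chen, W. Le, C. Qian, Prodi--Serrin condition for 3D Navier--Stokes equations via one directional derivative of velocity, J. Differential Equations 298 (2021) 500--527.
\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.
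\bibitem{GKT} S. Gustafson, K. Kang, T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations, Comm. Math. Phys. 273 (2007) 161--176.
\bibitem{HLLZ} B. Han, Z. Lei, D. Li, N. Zhao, Sharp one component regularity for Navier--Stokes, Arch. Ration. Mech. Anal. 231 (2019) 939--970.
\bibitem{KN} K. Kang, D. D. Nguyen, Local regularity criteria in terms of one velocity component for the Navier--Stokes equations, J. Math. Fluid Mech. 25 (2023), arXiv:2206.02490.
\bibitem{KRZ} I. Kukavica, W. Rusin, M. Ziane, Localized anisotropic regularity conditions for the Navier--Stokes equations, J. Nonlinear Sci. 27 (2017) 1725--1742.
\bibitem{KZ} I. Kukavica, M. Ziane, Navier--Stokes equations with regularity in one direction, J. Math. Phys. 48 (2007) 065203.
\bibitem{LS} O. A. Ladyzhenskaya, G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations, J. Math. Fluid Mech. 1 (1999) 356--387.
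\bibitem{RS} G. Raugel, G. R. Sell, Navier--Stokes equations on thin 3D domains. I, J. Amer. Math. Soc. 6 (1993) 503--568.
\bibitem{Ser07} G. Seregin, Local regularity for suitable weak solutions of the Navier--Stokes equations, Russian Math. Surveys 62 (2007) 595--614.
\bibitem{Ser20} G. Seregin, Local regularity of axisymmetric solutions to the Navier--Stokes equations, Anal. Math. Phys. 10 (2020), Paper No. 46.
\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 9 (1962) 187--195.
\bibitem{Vas} A. Vasseur, A new proof of partial regularity of solutions to Navier--Stokes equations, NoDEA Nonlinear Differential Equations Appl. 14 (2007) 753--785.
\end{thebibliography}
\end{document}
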